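# Spectral Moments of the Dynamic Spin Susceptibility and the Limits they Set on the d-Wave Transition Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how high the $d$-wave transition temperature $T_c$ can be in the Eliashberg theory of spin fluctuation exchange, when the susceptibility $\chi(q,\omega)$ is given and the band structure, filling and coupling constant are all free. Let $E^2$ be the largest first frequency moment of the spin fluctuation spectrum, divided by the smallest static susceptibility in the zone. For the Fermi-surface-restricted equations we prove $T_c\le C_0E$, with $0.146<C_0<0.1472$, and show that $C_0$ is the best possible constant. For spectra that are largest at $(\pi,\pi)$ and smallest at the zone center, the optimization over Fermi surfaces is solved exactly: two small pockets are optimal at every coupling. For the self-consistent full-zone equations, with any bandwidth, we prove that no causal $d$-wave solution exists above $0.2345\,E$. This constant is within a factor $1.61$ of the best one. In contrast to the known sharp bounds for phonon exchange, these limits remain finite at infinite coupling.

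## I. INTRODUCTION

Phenomenological theories of spin-fluctuation-mediated pairing take a fitted susceptibility $\chi(q,\omega)$ as their input. To obtain $T_c$ they also need a band structure and a coupling constant $g$, which are hard to fix independently. One would like to know what $\chi$ alone implies for $T_c$.

Schüttler and Norman [1] approached this question by comparing the susceptibility of Millis, Monien and Pines (MMP) [2] with that of Radtke, Ullah, Levin and Norman (RULN) [3]. At equal bandwidth and resistivity they found $T_c\approx100$ K for the first and $T_c\lesssim20$ K for the second, and traced the difference to spectral weight at high frequency. They also observed that the RULN $T_c$ appears to saturate as $g\to\infty$. Their evidence is numerical, and covers two susceptibilities and one band shape.

For phonon exchange, general results exist. Following Allen and Dynes [4], Leavens, and Kiessling, Altshuler and Yuzbashyan [5], the sharp inequality $T_c<0.1827\ldots(\lambda\langle\omega^2\rangle)^{1/2}$ has been proved by Kondratev and by Rens [6]. It concerns an isotropic attraction in an infinitely wide band, and it diverges with the coupling.

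For sign-changing gaps, the earlier work known to us treats particular models. Millis, Sachdev and Varma [7] showed that low-frequency bosons break pairs, and found saturation of $T_c$ in a separable Einstein model. Related saturation effects occur in multiband and Yukawa-SYK models [8]. Numerical studies relate $T_c$ to the width of the spin fluctuation spectrum [9,10]. Yamase [11] stressed the harm done by the weak tail of $\chi$ at small $q$, and Kuroki and Arita [12] proposed that two small Fermi pockets favor a high $T_c$.

Here we derive bounds that hold for arbitrary susceptibilities. Define

$$
M=\sup_q\frac2\pi\int_0^\infty\! d\omega\,\omega\,{\rm Im}\chi(q,\omega),\qquad \chi_{\min}=\inf_q\chi(q,0),\qquad E=\Big(\frac{M}{\chi_{\min}}\Big)^{1/2}. \tag{1}
$$

We establish three results.

**(A)** Suppose ${\rm Im}\chi$ is, at each frequency, largest at $Q=(\pi,\pi)$ and smallest at $q=0$, as in both models of Ref. [1]. In the Fermi-surface-restricted theory, at any given coupling and density of states, no Fermi surface has a higher $d$-wave $T_c$ than two vanishingly small pockets at $(\pi,0)$ and $(0,\pi)$.

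**(B)** In the same theory, for every susceptibility, Fermi surface and coupling,

$$
T_c\le C_0E,\qquad 0.146<C_0<0.1472, \tag{2}
$$

and $C_0$ cannot be lowered. We also obtain the sharp bound at each finite coupling.

**(C)** In the self-consistent full-zone theory, for every susceptibility, band, filling and coupling,

$$
T_c\le C_1E,\qquad C_1^2=\frac{\tanh(\pi/\sqrt2)}{4\sqrt2\,\pi},\qquad C_1<0.2345 . \tag{3}
$$

This also holds for the nonlinear equations, so a first-order transition cannot evade it.

In Section II we recast the pairing problem so that self-energy and pairing terms can be compared for each pair of momenta. Section III derives (A), (B) and a bound at given resistivity. Section IV derives (C). The RULN and MMP models are treated in Section V, and Section VI summarizes.

## II. SUSCEPTIBILITIES, BAND PARAMETERS, AND THE PAIRING CRITERION

We set $\hbar$, $k_B$ and the lattice constant to one. Let $\omega_n=(2n+1)\pi T$, $s_n={\rm sgn}\,\omega_n$ and $\Omega_j=2\pi jT$. The interaction is $g^2\chi_j(q)$, where

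$$
\chi_j(q)=\chi(q,i\Omega_j)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\,{\rm Im}\chi(q,\omega)}{\omega^2+\Omega_j^2}. \tag{4}
$$

We assume that ${\rm Im}\chi\ge0$ (sharp modes are allowed), that $\chi$ is even in $q$, that $\chi_0$ is bounded, and that $\chi_{\min}>0$. In the full-zone theory we also assume $M<\infty$. Section III needs only the smaller quantities

$$
M'=\sup_{q,q',\Omega}\Omega^2|\chi(q,i\Omega)-\chi(q',i\Omega)|\le M,\qquad E'=(M'/\chi_{\min})^{1/2}\le E. \tag{5}
$$

All arguments are made at fixed temperature. If $\chi$ depends on $T$, a bound "$T_c\le CE$" means that $T\le CE(T)$ whenever the normal state is unstable.

The full-zone Eliashberg equations for singlet pairing are

$$
\begin{aligned}
\tilde\omega_n(k)&=\omega_n+g^2T\sum_m\int_{k'}\chi_{n-m}(k-k')\,\tilde\omega_m(k')/D_m(k'),\\
\tilde\epsilon_n(k)&=\epsilon_k-g^2T\sum_m\int_{k'}\chi_{n-m}(k-k')\,\tilde\epsilon_m(k')/D_m(k'),\\
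\Phi_n(k)&=-g^2T\sum_m\int_{k'}\chi_{n-m}(k-k')\,\Phi_m(k')/D_m(k').
\end{aligned}\tag{6}
$$

Here $D=\tilde\omega^2+\tilde\epsilon^2+|\Phi|^2$, with $|\Phi|^2$ omitted in the linearized theory. The symbol $\int_k$ is the normalized zone integral, which may also be restricted to a symmetric subset of the zone. The band $\epsilon_k$, measured from the chemical potential, is arbitrary.

We consider causal solutions, meaning that the Green's function has a spectral representation with a probability measure $\rho_k$. Its imaginary part gives

$$
a_n(k)\equiv\frac{s_n\tilde\omega_n(k)}{D_n(k)}=\int d\rho_k(z)\,\frac{|\omega_n|}{\omega_n^2+z^2}\le\frac1{|\omega_n|}. \tag{7}
$$

Since $\chi_j$ decreases with $|j|$, Eq. (6) then gives $|\tilde\omega_n|\ge|\omega_n|$.

By "$d$-wave" we mean that $\Phi$ is even in frequency and odd under the $90^\circ$ rotation $R$, while $\tilde\omega$ and $\tilde\epsilon$ are invariant. No gap shape is assumed. The upper bounds hold equally in any dimension, with $R$ any lattice symmetry that reverses the sign of $\Phi$.

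For bounded $\Phi$ define

$$
\mathcal F=\sum_n\int_k\frac{|\Phi_n(k)|^2}{D_n(k)}+g^2T\sum_{n,m}\int_k\int_{k'}\frac{\Phi_n^*(k)}{D_n(k)}\,\chi_{n-m}(k-k')\,\frac{\Phi_m(k')}{D_m(k')}. \tag{8}
$$

Every solution of the gap equation, linear or nonlinear, has $\mathcal F=0$. The normal state is unstable, with a pairing eigenvalue above one, exactly when the linearized $\mathcal F$ takes a negative value. $T_c$ is the supremum of the unstable temperatures.

Put $u_n=\Phi_n/|\tilde\omega_n|$, so that $\Phi/D=au$ and $|\Phi|^2/D=|\tilde\omega|a|u|^2$. Insert the first line of Eq. (6) into Eq. (8) and symmetrize in $(k,n)\leftrightarrow(k',m)$. With primes on $a$ and $u$ denoting the argument $k'$,

$$
\mathcal F=\mathcal F_0+\frac{g^2T}{2}\int_k\int_{k'}\mathcal P[\chi,0]
=\mathcal F_0+\frac{g^2T}{4}\int_k\int_{k'}\mathcal P[\chi,\chi^R]. \tag{9}
$$

Here $\mathcal F_0=\sum_n\int_k|\omega_n|a_n|u_n|^2$, $\chi=\chi(k-k')$, $\chi^R=\chi(k-Rk')$, and

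$$
\mathcal P[\alpha,\beta]=\sum_{n,m}a_na'_m\Big[(\alpha+\beta)_{n-m}\,s_ns_m\big(|u_n|^2+|u'_m|^2\big)+2(\alpha-\beta)_{n-m}\,{\rm Re}\,u_n^*u'_m\Big]. \tag{10}
$$

The second form of Eq. (9) holds for $d$-wave gaps, because $k'\to Rk'$ turns $\mathcal P[\chi,0]$ into $\mathcal P[0,\chi^R]$. All sums converge absolutely, since $a_n$ and $u_n$ are $O(1/|\omega_n|)$ and $\chi_j\le M/\Omega_j^2$.

In the Fermi-surface-restricted theory [13], $u$ lives on the Fermi surface and $\int_ka_n(k)\cdots$ is replaced by $\pi N\langle\cdots\rangle$. Here $N$ is the density of states per spin and the brackets denote the Fermi surface average. We fold the frequency sums onto $n,m\ge0$ and define, for any sequence $e_j$, the matrices

$$
K[e]_{nm}=e_{|n-m|}+e_{n+m+1},\quad S[e]_{nm}=\delta_{nm}\Big(e_0+2\sum_{j=1}^ne_j\Big),\quad H[e]=K[e]-S[e]. \tag{11}
$$

Note that $e_0$ cancels in $H[e]$. With $W_{nm}=(2n+1)\delta_{nm}$, the form $\mathcal F/(2\pi^2NT)$ becomes

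$$
\mathcal F_{FS}=\langle(u,Wu)\rangle+\frac{g^2N}{4}\Big\langle\!\Big\langle(u,S[\chi+\chi^R]u)+(u',S[\chi+\chi^R]u')+2\,{\rm Re}\,(u,K[\chi-\chi^R]u')\Big\rangle\!\Big\rangle. \tag{12}
$$

We test this form on vectors with finitely many frequencies. This also defines the problem when $M=\infty$.

One Matsubara sum will be used repeatedly. Let $\nu_n=n+\frac12$ and $\eta_j=1/(j^2+x)$, with $x=\varpi^2>0$. For real $c$ and $\nu=\nu_n$,

$$
\sum_m\frac{\eta_{n-m}}{c-i\nu_m}=\frac{\pi}{2\varpi}\sum_\pm\frac{\coth\pi\varpi\pm\tanh\pi c}{c\pm\varpi-i\nu}. \tag{13}
$$

This is the standard one-loop self-energy of an Einstein boson. It follows by inserting $(c-i\nu)^{-1}=\int_0^{2\pi}dt\,e^{i\nu t+c(\pi-t)}/(2\cosh\pi c)$ and using $\sum_j\eta_je^{-ijt}=\pi\cosh[\varpi(\pi-t)]/(\varpi\sinh\pi\varpi)$.

Let $L_n=1/(\nu_n^2+c^2)$, $\sigma=\sum_j\eta_j$, $h=x\sigma=\pi\varpi\coth\pi\varpi$ and $\tau_c=(\pi/c)\tanh\pi c$. The real part of Eq. (13) gives

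$$
X\equiv\sum_m\eta_{n-m}\Big(\frac{L_m}{L_n}-1\Big)=\frac{\tau_c(\nu^2+c^2)(\nu^2-c^2+x)-h\,(3\nu^2-c^2+x)}{\Pi}, \tag{14}
$$

where $\Pi=(\nu^2+c^2+x)^2-4c^2x>0$.

## III. THE OPTIMAL FERMI SURFACE, SPECTRAL MOMENTS, AND THE RESISTIVITY

### A. Removing the momentum dependence

Let $b_j$ and $d_j$ be non-negative sequences. Suppose that for each pair $q,q'$ there is a sequence $e_j$, non-increasing for $j\ge1$, such that

$$
|\chi_j(q)-\chi_j(q')|\le e_j\le\chi_j(q)+\chi_j(q')-2b_j\quad(j\ge0),\qquad e_j\le d_j\quad(j\ge1). \tag{15}
$$

*We claim that $\mathcal F_{FS}\ge0$ for every Fermi surface, provided that, as quadratic forms,*

$$
H[d]\le Y\equiv\frac{2W}{g^2N}+2S[b]. \tag{16}
$$

We first show that Eq. (16) implies $H[e]\le Y$. This step adapts the comparison principle of Ref. [6], which goes back to Bergmann and Rainer [14], to a general increasing diagonal $Y$.

The off-diagonal entries of $H[e]$ are non-negative, so it suffices to test vectors $f\ge0$. For this step we may set $e_0=e_1$. Extending $f$ by $f_{-n-1}=f_n$ gives $(f,K[e]f)=\frac12\sum_{n,m\in\mathbb Z}e_{|n-m|}f_nf_m$. For non-increasing $e\ge0$, such a sum is largest, among all rearrangements of $f$, when $f_0\ge f_{-1}\ge f_1\ge f_{-2}\ge\cdots$ [15].

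Sorting $f_0,f_1,\ldots$ into a decreasing sequence $\hat f$ therefore does not lower $(f,K[e]f)$. Nor does it raise $(f,(S[e]+Y)f)$, because this diagonal increases with $n$. Furthermore,

$$
(\hat f,H[e]\hat f)=\sum_{j\ge1}e_j\Big[2\sum_{n\ge0}\hat f_{n+j}(\hat f_n-\hat f_{n+j})+\sum_{n+m=j-1}\hat f_n\hat f_m\Big], \tag{17}
$$

and each bracket is non-negative. Hence $(f,(H[e]-Y)f)\le(\hat f,(H[d]-Y)\hat f)\le0$.

Now restore $e_0$. Since $K[e]$ has non-negative entries, we have shown that $|(f,K[e]f)|\le(f,(S[e]+Y)f)$ for all real $f$. Applying this to $f+f'$ and $f-f'$ gives

$$
2(f,K[e]f')\le(f,(S[e]+Y)f)+(f',(S[e]+Y)f').
$$

Take $f_n=|u_n|$ and $f'_n=|u'_n|$, with the sequence $e$ that belongs to $q=k-k'$ and $q'=k-Rk'$. By Eq. (15), the expression inside the double average of Eq. (12) is at least

$$
(f,(2S[b]-Y)f)+(f',(2S[b]-Y)f')=-\frac{2}{g^2N}\big[(u,Wu)+(u',Wu')\big].
$$

After averaging, this exactly cancels the first term of Eq. (12), which proves the claim.

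### B. Two pockets are optimal

Assume that $\chi_j(q)$ is continuous at $0$ and $Q$, and that for all $q$ and $\omega>0$

$$
{\rm Im}\chi(0,\omega)\le{\rm Im}\chi(q,\omega)\le{\rm Im}\chi(Q,\omega). \tag{18}
$$

Choose $b_j=\chi_j(0)$, $d_j=\chi_j(Q)-b_j$ and $e_j=\max\{\chi_j(q),\chi_j(q')\}-b_j$. By Eqs. (4) and (18), $e$ is the maximum of two non-negative, non-increasing sequences, and Eq. (15) holds.

For two point-like pockets at $(\pi,0)$ and $(0,\pi)$, the only momentum transfers are $0$ and $Q$. With $u=\pm f$ on the two pockets, Eq. (12) reads

$$
\mathcal F_{FS}=\tfrac12g^2N\,\big(f,(Y-H[d])f\big). \tag{19}
$$

Thus Eq. (16) is precisely the stability condition for the two pockets. If they are stable at a temperature $T$, so is every Fermi surface with the same $g^2N$.

The optimum is approached within the band family used in Ref. [1],

$$
\epsilon_k=-2t_1(\cos k_x+\cos k_y)+4t_2\cos k_x\cos k_y-\mu .
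$$

For $t_2>t_1/2>0$ this band has nondegenerate minima at $(\pi,0)$ and $(0,\pi)$. Let $\mu$ approach the band bottom at fixed $g^2N$. By continuity, $\mathcal F_{FS}$ at fixed $u=\pm f$ tends to Eq. (19). Whenever the point-like pockets are unstable, sufficiently small finite pockets are unstable too. This proves (A).

### C. The sharp moment bound

We now drop Eq. (18). Choose $b_0=\chi_{\min}$ and $e_0=|\chi_0(q)-\chi_0(q')|$. For $j\ge1$ choose

$$
b_j=0,\qquad d_j=M'/\Omega_j^2,\qquad e_j=\min\big\{d_j,\max[\chi_j(q),\chi_j(q')]\big\}.
$$

Then $e$ is non-increasing for $j\ge1$, and Eq. (15) holds by Eq. (5). Write $H$ for $H[e]$ with $e_j=1/j^2$, put $\lambda_{\min}=g^2N\chi_{\min}$, and define

$$
\kappa(\lambda)=\sup_f\frac{(f,Hf)}{(f,(W+\lambda)f)},\qquad\Lambda=\sup_f\frac{(f,Hf)}{(f,f)},\qquad C_0^2=\frac{\Lambda}{8\pi^2}. \tag{20}
$$

Equation (16) becomes $8\pi^2T^2\ge g^2NM'\kappa(\lambda_{\min})$. Since $W\ge1$, we obtain

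$$
T_c\le E'\left[\frac{\lambda_{\min}\,\kappa(\lambda_{\min})}{8\pi^2}\right]^{1/2}\le C_0E'\left[\frac{\lambda_{\min}}{1+\lambda_{\min}}\right]^{1/2}\le C_0E. \tag{21}
$$

The first inequality is sharp at every coupling. To see this, fix $M$ and $\chi_{\min}$ and take, for small $\omega_E$,

$$
\chi_j(q)=\frac{U(q)\,\omega_E^2}{\omega_E^2+\Omega_j^2},\qquad\chi_{\min}=U(0)\le U(q)\le U(Q)=\frac{M}{\omega_E^2}, \tag{22}
$$

with $U$ continuous, symmetric, and constant near $0$ and near $Q$. As $\omega_E\to0$ we have $M'\to M$, and the sequences in Eq. (19) tend to $b_j=\chi_{\min}\delta_{j0}$ and, for $j\ge1$, $d_j=M/\Omega_j^2$. Every temperature below the first bound of Eq. (21) therefore becomes unstable. Since $\lambda\kappa(\lambda)\to\Lambda$ as $\lambda\to\infty$, the constant $C_0$ is sharp as well.

For $\chi_{\min}\to0$, the first bound tends to $0.1827\ldots(g^2NM'/2)^{1/2}$, because $\kappa(0)=1.318\ldots$ is the eigenvalue of Refs. [5,6]. The phonon-type bound is thus one end of the family (21), and the coupling-independent bound is the other.

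It remains to enclose $\Lambda$. Take $c=3$ and the trial vector

$$
f_n=100L_n+p_n,\qquad p=(17.5,\ 3.73,\ 0.66,\ 0,\ 0,\ldots).
$$

The limit $x\to0$ of Eq. (14) gives, with $\nu=\nu_n$ and $1.047<\tau_3<1.048$,

$$
\frac{(HL)_n}{L_n}=\tau_3\,\frac{\nu^2-9}{\nu^2+9}-\frac{3\nu^2-9}{(\nu^2+9)^2}+2\sum_{j>n}\frac1{j^2}. \tag{23}
$$

The ratios $r_n=(Hf)_n/f_n$ for $n\le5$ follow from this closed form and are listed in Table I.

For $n\ge6$, the right side of Eq. (23) exceeds $0.6$. It is at most $1.048-14/\nu^2+2/\nu<1.12$. The remaining part of $r_n$ is

$$
\frac{\nu^2+9}{100}\sum_{m\le2}p_m\frac{2(\nu^2+\nu_m^2)}{(\nu^2-\nu_m^2)^2},
$$

which decreases from less than $0.564$ at $n=6$ to $0.4378$ at infinity. Hence $1<r_n<1.69$ for $n\ge6$.

For any real vector $v$, the inequality $2v_nv_m\le v_n^2f_m/f_n+v_m^2f_n/f_m$ gives $(v,Hv)\le\sum_nr_nv_n^2$. Thus $\Lambda<1.71$.

Conversely, $\Lambda\ge\sum_nr_nf_n^2/\sum_nf_n^2$. We have $\sum_{n\le5}f_n^2>1053$ and $\sum_{n\ge6}f_n^2<10^4\int_6^\infty d\nu/\nu^4<15.5$, so

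$$
\Lambda>1.706-\frac{22.2\times0.021+11.7\times0.193+6.5\times0.21+15.5\times0.706}{1053}>1.69 .
$$

Therefore $0.146<C_0<0.1472$, which completes (B).

### D. The bound at given resistivity

In both Fermi-surface-restricted transport formalisms of Ref. [1], the resistivity is $8\pi^2T\lambda_{tr}/\omega_{p,0}^2$, where $\omega_{p,0}$ is the band plasma frequency. The parameter $\lambda_{tr}(T)$ is a weighted average over momentum transfers of

$$
g^2N\,\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,{\rm Im}\chi(q,\omega)\,\phi(\omega/T).
$$

Here $\phi(y)=y/\sinh y$ in the Kubo formalism and $\phi(y)=[(y/2)/\sinh(y/2)]^2$ in the Boltzmann formalism.

The product formula for $\sinh$ shows that both functions are decreasing and log-convex, hence convex, in $y^2$. The measure multiplying $\phi$ has mass $g^2N\chi_0(q)\ge\lambda_{\min}$ and mean square frequency at most $E^2$. Jensen's inequality gives $\lambda_{tr}\ge\lambda_{\min}\phi(E/T)$, and Eq. (21) yields

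$$
T_c\le C_0E\left[1+\frac{\phi(E/T)}{\lambda_{tr}(T)}\right]^{-1/2}. \tag{24}
$$

For a temperature-independent $\chi$, the resistivity may be taken at any $T$. Thus $\lambda_{tr}$ can be made small at fixed $T_c$ only by making $E$ large. This extends the trade-off found for two models in Ref. [1] to all spectra.

## IV. THE EFFECT OF FINITE BANDWIDTH ON THE MAXIMAL $T_c$

The Fermi surface restriction fails when the self-energy becomes comparable to the bandwidth, which happens in any fixed band at large $g$. The weights $a_n(k)$ then depend on frequency in an unknown way, and the rearrangement argument no longer applies. We will use only their causal form, Eq. (7).

Let $\tau=\sqrt2\,\pi\tanh(\pi/\sqrt2)=4.339\ldots$, so that $C_1^2=\tau/8\pi^2$. *We claim that $\mathcal F>0$ for every nonzero bounded $d$-wave $\Phi$ whenever*

$$
T^2\Big(\chi_{\min}+\frac{\pi^2T}{g^2}\Big)>C_1^2M. \tag{25}
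$$

This excludes both a linear instability and a solution of the nonlinear equations, and it implies (C).

### A. One electron level and one boson mode

Set $c^2=\frac12$, so that $\tau_c=\tau$. Introduce the weight $w_n=|\nu_n|/(\nu_n^2+c^2)$, and let $\alpha_n=|\nu_n|/(\nu_n^2+z^2)$. We first prove that, for all $n$, all real $z$ and all $x>0$,

$$
B(z)\equiv\sum_m\eta_{n-m}\,\frac{\alpha_m}{\alpha_n}\Big(\frac{w_m}{w_n}-s_ns_m\Big)\le\tau. \tag{26}
$$

By symmetry we may take $n\ge0$. Write $\nu=\nu_n$, $y=\nu_m^2$ and $P=(\nu^2+y+x)^2-4\nu^2y$. Then

$$
\eta_{n-m}+\eta_{n+m+1}=\frac{2(\nu^2+y+x)}{P},\qquad\eta_{n-m}-\eta_{n+m+1}=\frac{4\nu\nu_m}{P}.
$$

Combining the terms $m$ and $-m-1$ in Eq. (26) gives

$$
B(z)=2\sum_{m\ge0}\theta_m\,\frac{x(\nu^2+c^2)+(\nu^2-y)(\nu^2-c^2)}{P\,(y+c^2)},\qquad\theta_m=\frac{y\,(\nu^2+z^2)}{\nu^2(y+z^2)}. \tag{27}
$$

The factor $\theta_m$ lies between $1$, its value at $z=0$, and $y/\nu^2$, its value at $z=\infty$.

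Summed symmetrically, $\sum_m\eta_{n-m}\nu_m=\sigma\nu$. Together with $\sum_m\eta_{n-m}=\sigma$, this gives

$$
\sum_{m\ge0}\frac yP=\frac\sigma4,\qquad\sum_{m\ge0}\frac1P=\frac{\sigma}{4(\nu^2+x)}. \tag{28}
$$

The two end values of $B$ are

$$
B(0)=X+\frac{h}{\nu^2+x},\qquad B(\infty)=-\frac{c^2}{\nu^2}X. \tag{29}
$$

The first follows from $w_m/|\nu_m|=L_m$ and Eq. (13) at $c=0$. The second follows from $|\nu_m|w_m=1-c^2L_m$ and Eq. (28).

We also need

$$
2h\le\tau\,(x+\tfrac34). \tag{30}
$$

This holds because $\tau>4$ and $h^2\le1+\pi^2x\le(2x+\frac32)^2$. The last step follows from $(2x+\frac32)^2-1-10x=(2x-1)^2+\frac14$.

*Case $n=0$.* Here $\nu^2=\frac14<c^2$ and $y\ge\nu^2$. Every term in Eq. (27) is non-negative, so $B(z)\le B(\infty)=-2X$. By Eqs. (14) and (30),

$$
\tau+2X=\frac{(x+\frac14)\big[\tau(x+\frac34)-2h\big]}{\Pi}\ge0 .
$$

*Case $n\ge1$.* Here $\nu^2\ge\frac94>c^2$. Put $\zeta=\nu^2+x$. We have $(\theta_m-1)(\nu^2-y)\le0$ and $\theta_m-1\le(y+c^2)/\nu^2$. Equations (27) and (28) therefore give

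$$
B(z)-B(0)\le\frac{2x(\nu^2+c^2)}{\nu^2}\sum_{m\ge0}\frac1P\le\frac{11}{18}\,\frac h\zeta ,
$$

and so $B(z)\le X+5h/(3\zeta)$. On the other hand, Eqs. (14) and (30) give

$$
\Pi\,(\tau-X)=h\,(3\nu^2+x-\tfrac12)+\tau\big[x(\nu^2+x-\tfrac32)+\nu^2+\tfrac12\big]\ge h\,(3\zeta-\tfrac12).
$$

Now $\Pi\le(\zeta+\frac12)^2$, and $3\zeta(3\zeta-\frac12)\ge5(\zeta+\frac12)^2$ for $\zeta\ge\frac94$. Hence $\tau-X\ge5h/(3\zeta)$, which completes the proof of Eq. (26).

### B. Arbitrary bands and spectra

In Eq. (10) we use

$$
2|u_n||u'_m|\le|u_n|^2\frac{w_m}{w_n}+|u'_m|^2\frac{w_n}{w_m}. \tag{31}
$$

In the resulting lower bound on $\mathcal P[\chi,\chi^R]$, the coefficient of $a_n|u_n|^2$ is

$$
2\min(\chi_0,\chi_0^R)\,a'_n-G_n[\chi,\chi^R].
$$

The first term comes from $m=n$, and

$$
G_n[\chi,\chi^R]=\sum_{m\ne n}a'_m\Big[|\chi-\chi^R|_{n-m}\frac{w_m}{w_n}-(\chi+\chi^R)_{n-m}\,s_ns_m\Big]. \tag{32}
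$$

Consider first two single-mode kernels $\eta$ and $\bar\eta$, with parameters $x\le\bar x\le\infty$. Then $\eta_j\ge\bar\eta_j$ for every $j$, so

$$
G_n[\eta,\bar\eta]=G_n[\eta,0]-\sum_{m\ne n}\bar\eta_{n-m}\,a'_m\Big(\frac{w_m}{w_n}+s_ns_m\Big).
$$

The subtracted sum is non-negative. For $n\ge0$, its term $m=-n-1$ vanishes, and the other terms pair up as $(m,-m-1)$ with $\bar\eta_{n-m}\ge\bar\eta_{n+m+1}$ for $m\ge0$. Negative $n$ follows by symmetry.

By Eq. (7), $a'$ is a positive superposition of the sequences $\alpha$. Equation (26) therefore gives $G_n[\eta,\bar\eta]\le G_n[\eta,0]\le\tau a'_n$.

By Eqs. (1) and (4), each of $\chi$ and $\chi^R$ equals $M/(2\pi T)^2$ times a probability average of single-mode kernels. Any missing weight is placed at $x=\infty$, where $\eta=0$. Since $G_n$ is symmetric, jointly convex and positively homogeneous in its arguments,

$$
G_n[\chi,\chi^R]\le\frac{\tau M}{(2\pi T)^2}\,a'_n. \tag{33}
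$$

The coefficient of $a'_m|u'_m|^2$ is treated in the same way. Equation (9) now gives

$$
\mathcal F\ge\sum_n\int_ka_n|u_n|^2\left[|\omega_n|-g^2T\Big(\frac{C_1^2M}{T^2}-\chi_{\min}\Big)\int_{k'}a_n(k')\right]. \tag{34}
$$

Since $|\omega_n|\ge\pi T$ and $0\le\int_{k'}a_n\le1/\pi T$, the bracket is positive under condition (25). This proves the claim, and with it (C).

The argument has two immediate extensions.

*Coulomb repulsion.* A summable instantaneous repulsion $V_C(r)\ge0$ shifts $\epsilon_k$, which is arbitrary anyway. It also adds $T\sum_rV_C(r)\big|\sum_n\int_ke^{ik\cdot r}a_nu_n\big|^2\ge0$ to $\mathcal F$. The bound is therefore unchanged.

*Other singlet states.* For any singlet gap, including $s_\pm$, we can use the first form of Eq. (9). Its $m=n$ terms are at least $\chi_{\min}a_na'_n|u_n+u'_n|^2$, and the cross term here integrates to $2\chi_{\min}|\int_ka_nu_n|^2\ge0$. The $m\ne n$ terms obey Eqs. (31) and (33) with $\chi^R=0$. Hence every singlet state satisfies $T_c\le\sqrt2\,C_1E<E/3$.

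### C. How far the constant could be lowered

The best full-zone constant is at least $C_0$. Take the susceptibility (22), and keep only the states in two small discs around $(\pi,0)$ and $(0,\pi)$. Let $\epsilon_k$ be parabolic there, covering $[-\epsilon_B,\epsilon_B]$ with constant density of states $N$. The normal-state equations are then solved by $\tilde\epsilon=\epsilon$ and a momentum-independent $\tilde\omega$ satisfying

$$
\tilde\omega_n-\omega_n=g^2NT\sum_m[\chi(0)+\chi(Q)]_{n-m}\arctan(\epsilon_B/\tilde\omega_m). \tag{35}
$$

To find a causal solution, consider the sequences $\int d\rho(z)\,\omega_n/(\omega_n^2+z^2)$, where $\rho$ is even and positive, with mass at most $g^2N\epsilon_BT\sum_j[\chi(0)+\chi(Q)]_j$. They form a convex set which is compact under pointwise convergence.

If $\tilde\omega-\omega$ lies in this set, the self-energy is causal, and so is the Green's function. Integrating the latter over $\epsilon$ shows that $\arctan(\epsilon_B/\tilde\omega_n)$ has the same representation, with mass $\epsilon_B$. The weights in Eq. (13) are positive and sum to $\sigma$, so the right side of Eq. (35) lies in the set again. The map is continuous, and the Schauder–Tychonoff theorem gives a fixed point.

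Now let $\epsilon_B\to\infty$ at fixed $g^2N$. The difference $\tilde\omega_n-\omega_n$ stays bounded, so $\int_ka_n/N\to\pi$. By dominated convergence, $\mathcal F/(2\pi^2NT)$ at fixed $u=\pm f$ tends to Eq. (19). The instabilities of Section III C therefore also occur in the full-zone theory. Its best constant lies between $C_0$ and $C_1<1.61\,C_0$.

## V. CONSEQUENCES FOR THE RULN AND MMP MODELS

With energies in meV, the RULN spectrum is

$$
{\rm Im}\chi\propto\frac{1}{[1+0.3(\cos q_x+\cos q_y)]^2}\;\frac{\omega}{1.05\,\omega^2-60\,\omega+900+3(T+5)^2},\qquad0<\omega<100 .
$$

It obeys Eq. (18), with $\chi_j(Q)=16\chi_j(0)$. Hence $E^2=16\langle\omega^2\rangle$ and $E'^2=15\langle\omega^2\rangle$, where the average has weight ${\rm Im}\chi/\omega$.

This weight is a Lorentzian centered at $200/7$, which is less than half of $100/\sqrt3$. It is therefore larger everywhere below $\omega=100/\sqrt3$ than anywhere above. It follows that $\langle\omega^2\rangle\le10^4/3$ at all temperatures. For every band and coupling we obtain $T_c<385$ K in the Fermi-surface-restricted theory, and $T_c<630$ K in the full-zone theory. This proves that $T_c$ stays bounded as $g\to\infty$, as the numerical curves of Ref. [1] suggested.

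The saturation value reported there, at most about 50 K, was computed for $t_2/t_1=0.45$. Reference [1] inferred that 90 K is out of reach for any band parameters. In the Fermi-surface-restricted theory, this inference fails once the band shape may vary.

Let $\delta_j=\chi_j/\chi_0\ge\langle\omega^2\rangle/(10^4+\Omega_j^2)$. At 200 K, Table I of Ref. [1] gives $\langle\omega^2\rangle^{1/2}=47.4$ meV, so $\delta_1>0.1$ and $\delta_2>0.038$. For two pockets and $f=(1,0.3,0,\ldots)$,

$$
\frac{(f,(H[d]-2S[b])f)}{\chi_{\min}}=20.94\,\delta_1+9\,\delta_2+1.35\,\delta_3-2.18>0.25 .
$$

Since $(f,Wf)=1.27$, Eq. (19) is negative for $\lambda_{\min}\ge11$. The supremum of the RULN $T_c$ over Fermi surfaces and couplings thus lies between 200 K and 385 K. This example has neither the Fermi surface nor the coupling of a cuprate, and it does not affect the estimates of Ref. [1] for YBCO.

The MMP spectrum is ${\rm Im}\chi=\chi_Q\omega_{sf}\,\omega/(\Gamma_q^2+\omega^2)$ below a cut-off $\Omega_c$, with $\Gamma_q=\omega_{sf}(1+\xi^2|q-Q|^2)$. It also obeys Eq. (18). For any cut-off, finite or infinite,

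$$
M'\le\frac2\pi\chi_Q\omega_{sf}\int_0^{\Omega_c}d\omega\Big[1-\frac{\omega^2}{\Gamma_0^2+\omega^2}\Big]=\Gamma_0^2\,\chi_{\min}.
$$

Equation (21) then gives, for every Fermi surface and coupling,

$$
T_c\le0.1472\;\omega_{sf}\,(1+2\pi^2\xi^2). \tag{36}
$$

This remains finite as the magnetic critical point is approached, $\xi\to\infty$ at fixed $\omega_{sf}\xi^2$. It is a rigorous upper-bound counterpart of the scaling of $T_c$ with the spin fluctuation bandwidth found numerically in Refs. [9,10]. For the parameters of Ref. [1], $\Gamma_0\approx1.5$ eV, so the bound lies far above the $T_c$ calculated there.

## VI. SUMMARY

Two properties of the susceptibility limit spin-fluctuation-mediated pairing. The first moment $M$ limits what the inelastic fluctuations can contribute. The static background $\chi_{\min}$ breaks pairs whatever the shape of the gap. Both effects scale with $g^2$, so their balance gives a ceiling proportional to $(M/\chi_{\min})^{1/2}$. Evaluating it requires no estimate of the bandwidth or the coupling constant, and no transport formalism.

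In the Fermi-surface-restricted theory we have found the sharp constant, the sharp bound at each coupling and, for spectra obeying Eq. (18), the optimal Fermi surface. In the full-zone theory the same scale sets the limit, but we have not determined the exact constant. It lies between $0.146$ and $0.2345$.

Because these bounds cover all band structures, they can lie well above the $T_c$ of a particular material. They are also statements about the Migdal–Eliashberg equations. The vertex corrections emphasized in Ref. [1] are not included.

---

**TABLE I.** The trial vector $f=100L+p$ of Section III C. The entries are rounded values of the closed expressions (11) and (23).

| $n$ | $f_n$ | $100(HL)_n$ | $(Hp)_n$ | $r_n$ |
|---|---|---|---|---|
| 0 | 28.311 | 25.899 | 22.401 | 1.7061 |
| 1 | 12.619 | 6.038 | 15.531 | 1.7093 |
| 2 | 7.217 | 3.666 | 8.659 | 1.7077 |
| 3 | 4.706 | 3.136 | 4.798 | 1.6860 |
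| 4 | 3.419 | 2.684 | 2.490 | 1.5133 |
| 5 | 2.548 | 2.233 | 1.579 | 1.4963 |
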